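\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\LN}{L_{\oplus}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[2]{\mathtt{letrec}\ #1\ \mathtt{in}\ #2}
\newcommand{\cas}[2]{\mathtt{case}\ #1\ \mathtt{of}\ #2}
\newcommand{\seq}{\mathtt{seq}}
\newcommand{\True}{\mathtt{True}}
\newcommand{\False}{\mathtt{False}}
\newcommand{\Pair}{\mathtt{Pair}}
\newcommand{\Bx}{\mathtt{Box}}
\newcommand{\alts}{\mathit{alts}}
\newcommand{\sel}{\mathit{sel}}
\newcommand{\is}{\mathit{is}}
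\newcommand{\fst}{\mathit{fst}}
\newcommand{\snd}{\mathit{snd}}
\newcommand{\gen}{\mathit{gen}}
\newcommand{\probe}{\mathit{probe}}
\newcommand{\test}{\mathit{test}}
\newcommand{\body}{\mathit{body}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\leb}{\preccurlyeq}
\newcommand{\con}{{\downarrow}}

\title{Clocked Simulation and Full Abstraction in the Nondeterministic\\ Call-by-Need Lambda-Calculus with Letrec}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes contextual approximation with respect to may-convergence in the call-by-need lambda calculus with letrec, case, constructors, seq and nondeterministic choice. Applicative similarity, which solves this problem for the deterministic calculus, is known to be unsound here. We obtain a sound and complete similarity by allowing test arguments to wait for \emph{clocks}, that is, for flags which the observer raises one after another.

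The proof constructs a compositional and fully abstract semantics. It interprets an expression by finite intersection types whose nodes carry rational time stamps. Adequacy is shown by realizability, and completeness by programming a generator and a test for every type.

We also show that contextual equivalence is undecidable at one fixed second-order type over finite data, and that no adequate compositional semantics interprets this type by a finite set.
\end{abstract}

\section{Introduction}

\subsection*{Motivation}
A lazy language shares the evaluation of a bound expression among all its uses, and \texttt{letrec} allows this sharing to be cyclic. Nondeterminism enters such languages as a model of input and of concurrency, and as call-time choice in functional logic languages like Curry. The standard notion of program equality is contextual equivalence. Since it quantifies over all surrounding programs, one wants a characterization that is easier to work with.

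For the deterministic core of Haskell, Schmidt-Schau{\ss}, Sabel and Machkasova \cite{SSM15} gave such a characterization. Contextual approximation coincides with applicative similarity, which takes data apart and applies functions to closed arguments. They asked which call-by-need calculi with \texttt{letrec} admit a method of this kind. The obstacle is their earlier result \cite{SSM11} that applicative similarity is unsound when \texttt{letrec} is combined with a choice operator $\oplus$. A small variant of their counterexample, with a unary constructor $\Bx$, is
\begin{align*}
f_1 &= \lambda x.\ \Bx\,(\seq\ x\ \False)\ \oplus\ \seq\ x\ (\Bx\ \True),\\
f_2 &= \lambda x.\ \Bx\,(\seq\ x\ \False)\ \oplus\ \seq\ x\ (\Bx\ \True)\ \oplus\ \Bx\,(\seq\ x\ \True).
\end{align*}
The third alternative of $f_2$ adds nothing for a closed argument. It is matched by the second alternative if the argument converges, and by the first otherwise. But $\lr{y=f_2\,y}{y}$ can yield a box containing $\True$, and $\lr{y=f_1\,y}{y}$ cannot. Feedback reveals \emph{when} a function needs its argument. This is the Brock--Ackerman anomaly of dataflow networks \cite{BA81}, and it also refutes the interpretation of functions as maps from values to sets of values. To our knowledge, neither a sound and complete applicative similarity nor a fully abstract semantics has been found for this combination of features.

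\subsection*{Our Contribution}
We provide both, for may-convergence in the untyped calculus $\LN$ with \texttt{letrec}, \texttt{case}, constructors, \texttt{seq} and choice. Main Theorem~\ref{thm:main} states that three preorders coincide:
\begin{enumerate}
\item contextual approximation;
\item inclusion of denotations in a compositional semantics of \emph{timed types};
\item \emph{clocked similarity}, in which the observer takes data apart and applies functions to arguments that are closed except for clock variables.
\end{enumerate}
A clock blocks until the observer lets it tick. Arguments never mention the tested program or its results. So the only part of feedback that has to be added to applicative testing is the ability to make an argument wait. For instance, one separates $f_2$ from $f_1$ by applying it to a clock, evaluating the result, letting the clock tick, and finding $\True$ in the box.

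A timed type is a finite approximation of a value in which every node says by when it is available. A variable can only be used at types that are strictly later than its own. Hence \texttt{letrec} needs no fixpoint iteration, which would repeat its choices: any consistent assignment of types to the bindings is allowed.

The difficulty at higher order is that a context cannot impose an arbitrary order on events in different calls of a function. Plain time stamps therefore distinguish too much. We repair this by closing function types under all \emph{delays} of an entire call. The closure makes every type definable. It also generates unboundedly many time stamps in a dense order, so adequacy no longer follows by induction on time. We prove it by a realizability argument.

Finally, Theorem~\ref{thm:undec} shows that the semantics cannot be made finite even over finite data: inclusion of context-free languages reduces to contextual approximation at a fixed second-order type.

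All results concern may-convergence, the observation for which the counterexample above arises. We do not treat must- or should-convergence.

\subsection*{Related Work}
The closest works are \cite{SSM15,SSM11} and that of Mann and Schmidt-Schau{\ss} \cite{MS10}. The latter proves a similarity sound, but not complete, for nondeterministic calculi with \emph{non-recursive} \texttt{let}. With recursive bindings, the available tools are context lemmas and reduction diagrams; see \cite{MSC03,SS08}, and \cite{SSM22} for probabilistic choice. In functional logic programming, \cite{LR10} proves full abstraction for higher-order rewrite programs, where functions are intensional data and there are no cyclic local bindings. The revised version of the functional semantics of FlatCurry \cite{CSV11} excludes recursive \texttt{let}.

Recording the relative order of input and output is the classical remedy for the Brock--Ackerman anomaly. It gives fully abstract models of first-order networks \cite{Kok87,Jon94}, and our semantics is a higher-order counterpart of these for finite observations. A categorical model of nondeterministic dataflow, with a higher-order extension, is given in \cite{HPW04}.

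Proving full abstraction by defining the finite elements of a filter model follows \cite{AO93,Bou94,DLP98}. Jeffrey \cite{Jef94} does so for deterministic cyclic graphs with a parallel convergence test. Intersection types for acyclic call-by-need are studied in \cite{AGL19}. Guarding recursion by the passage of time is due to Nakano \cite{Nak00}, and monotone changes of the time scale appear as time warps in \cite{Gua18}. We also use tree-shaped oracles \cite{Bur88}. Our similarity uses the subset construction, much as \cite{SV16} uses formal sums of states. The best known undecidability result for finite types is Loader's theorem for PCF \cite{Loa01}; our reduction is independent of it.

\subsection*{Outline}
Sect.~\ref{sec:calc} defines the calculus and clocked similarity. Sect.~\ref{sec:types} introduces timed types. Adequacy is proved in Sect.~\ref{sec:adequacy} and definability in Sect.~\ref{sec:def}. Sect.~\ref{sec:main} contains the main theorem and examples, and Sect.~\ref{sec:undec} the undecidability result. We conclude in Sect.~\ref{sec:concl}.

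\section{The Calculus and its Similarity}\label{sec:calc}

\subsection{The Call-by-Need Calculus $\LN$}
As in \cite{SSM15}, constructors $c$ have fixed arities and are partitioned into finite data types, among them the Booleans. A \texttt{case} has one alternative $c\,\bar y\to e_c$ for each constructor of one data type. Expressions, taken up to $\alpha$-equivalence, are
\[
s,e ::= x \mid \lambda x.e \mid c\,\bar x \mid e\,x \mid \seq\ e\ e' \mid \cas{e}{\alts}\mid e\oplus e' \mid \lr{\bar x=\bar e}{e}.
\]
\emph{Values} $v$ are abstractions and constructor applications. Other arguments are shared by fresh bindings: $e\,e'$ stands for $\lr{y=e'}{e\,y}$, and $c\,\bar e$ for $\lr{\bar y=\bar e}{c\,\bar y}$. We use the abbreviations
\begin{align*}
\Omega&=\lr{z=z}{z}, & \sel_{c,i}(e)&=\cas{e}{(c\,\bar y\to y_i)\ldots},\\
\seq^*(z_1,\dots,z_n)&=\seq\ z_1\,(\cdots(\seq\ z_n\ \True)), & \is_c(e)&=\cas{e}{(c\,\bar y\to\True)\ldots},
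\end{align*}
where omitted alternatives have right-hand side $\Omega$. An empty choice is $\Omega$.

We define evaluation by the natural semantics of \cite{Lau93,Ses97} with a rule for choice. A \emph{heap} $H$ is a finite map from variables to expressions. The rules are
\begin{gather*}
\frac{}{H:v\Downarrow H:v}\qquad
\frac{H:e\Downarrow H':v}{(H,x\mapsto e):x\Downarrow (H',x\mapsto v):v}\qquad
\frac{H:e_i\Downarrow H':v}{H:e_1\oplus e_2\Downarrow H':v}\\[1ex]
\frac{H:e\Downarrow H_1:\lambda y.e'\quad H_1:e'[x/y]\Downarrow H':v}{H:e\,x\Downarrow H':v}\qquad
\frac{H:e\Downarrow H_1:v'\quad H_1:e'\Downarrow H':v}{H:\seq\ e\ e'\Downarrow H':v}\\[1ex]
\frac{H:e\Downarrow H_1:c\,\bar x\quad H_1:e_c[\bar x/\bar y]\Downarrow H':v}{H:\cas{e}{\alts}\Downarrow H':v}\qquad
\frac{(H,\bar x\mapsto\bar e):e\Downarrow H':v}{H:\lr{\bar x=\bar e}{e}\Downarrow H':v}
\end{gather*}
In the last rule the variables $\bar x$ are globally fresh. A binding is absent from the heap while it is evaluated, and no rule applies to an absent variable.

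\begin{definition}
A closed expression $s$ \emph{may-converges}, written $s\con$, if $\emptyset:s\Downarrow H:v$ for some $H,v$. \emph{Contextual approximation} $s\le s'$ holds if $C[s]\con$ implies $C[s']\con$ for all contexts $C$ that close $s$ and $s'$. \emph{Contextual equivalence} $\sim$ is ${\le}\cap{\ge}$.
\end{definition}

\subsection{Clocked Similarity}
Reserve two disjoint infinite sets of variables, the \emph{handles} $h$ and the \emph{clocks} $k$. A \emph{clocked argument} is an expression $r$ whose free variables are clocks. The elementary tests are
\[
Q ::= [\cdot]\,r \mid \sel_{c,i}([\cdot]) \mid \is_c([\cdot]).
\]
Apart from the clocks, these are the kinds of tests used in \cite{SSM15}. They give rise to three kinds of \emph{actions} on heaps:
\begin{itemize}
\item $h:=Q[h']$ adds the binding $h\mapsto Q[h']$, where $h'\in\dom H$ and $h\notin\dom H$;
\item $\mathsf{force}\ h$ leads from $H$ to any $H'$ with $H:h\Downarrow H':v$ for some $v$;
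\item $\mathsf{tick}\ k$ adds the binding $k\mapsto\True$, where $k\notin\dom H$.
\end{itemize}
For a set $\mathcal H$ of heaps and an action $m$, let $\mathcal H\cdot m$ be the set of all $m$-successors of members of $\mathcal H$.

\begin{definition}[Clocked Similarity]
The relation $\leb$ is the greatest relation between heaps and sets of heaps such that $H\leb\mathcal H$ implies $\mathcal H\neq\emptyset$, and $H'\leb\mathcal H\cdot m$ for every action $m$ and every $m$-successor $H'$ of $H$. For closed expressions, $s\leb s'$ means $[h_0\mapsto s]\leb\{[h_0\mapsto s']\}$.
\end{definition}

Say that $s$ \emph{passes} a finite sequence of actions if the sequence can be executed from the heap $[h_0\mapsto s]$.

\begin{lemma}\label{lem:traces}
$s\leb s'$ iff $s'$ passes every sequence that $s$ passes.
\end{lemma}
\begin{proof}
Let $H\mathrel R\mathcal H$ mean that every sequence executable from $H$ is executable from a member of $\mathcal H$. Then $R$ satisfies the condition in the definition, so $R\subseteq{\leb}$. The converse inclusion follows by induction on the length of the sequence.
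\end{proof}

In particular, an ordinary simulation between single heaps suffices to prove $s\leb s'$.

Let $w$ be a sequence in which each handle is bound once, before it is used, and each clock ticks at most once. Appending ticks does not affect passing. So assume that all clocks of $w$ tick, in the order $k_1,\dots,k_n$, and that $w$ ends with $\mathsf{tick}\ k_n$. Let $B$ consist of the bindings made by $w$, and let $\bar h_i$ be the handles forced after tick $i-1$ and before tick $i$. Put
\[
C_w=\lr{h_0=[\cdot],\ B,\ k_1=\seq^*(\bar h_1),\ \{k_i=\seq^*(k_{i-1},\bar h_i)\}_{i=2}^n}{k_n}.
\]

\begin{lemma}\label{lem:Cw}
A closed expression $s$ passes $w$ iff $C_w[s]\con$.
\end{lemma}
\begin{proof}
No expression in the heap mentions a handle before it is bound. Hence making all bindings $B$ at the start does not affect passing. The evaluation of $C_w[s]$ allocates all bindings and then looks up $k_n,\dots,k_1$, which removes these from the heap. It then forces $\bar h_1$, adds $k_1\mapsto\True$, forces $\bar h_2$, adds $k_2\mapsto\True$, and so on. These are exactly the remaining actions of $w$.
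\end{proof}

\section{Timed Types}\label{sec:types}

\subsection{Types and their Order}
\emph{Times} $t,u$ range over $\Q\cup\{\infty\}$, where $\infty$ means ``never''. We write $t\lhd u$ if $t<u$ or $u=\infty$. This relation is transitive.

\begin{definition}
\emph{Timed types} are the finite trees
\[
\sigma,\tau,\rho,a,b ::= c^t(\sigma_1,\dots,\sigma_n)\mid\lambda^t[a_1\to b_1,\dots,a_m\to b_m],
\]
where $n$ is the arity of $c$ and $m\ge0$. The \emph{stamp} at the root of $\tau$ is written $|\tau|$. We require $t\lhd|\sigma_i|$ and $t\lhd|b_j|$; the arguments $a_j$ are unconstrained. The $a_j\to b_j$ are the \emph{arrows} of the type, and a constructor type has no arrows. A type $\tau$ is \emph{void} if $|\tau|=\infty$, and an arrow $a\to b$ is void if $b$ is.
\end{definition}

The type $\lambda^t[\,]$ will describe any value available by time $t$. It also applies to constructor applications, since a context can recognize a function only by calling it successfully.

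A \emph{retiming} is a map $\varphi$ on times such that $\varphi\infty=\infty$, and $t<u$ implies $\varphi t\lhd\varphi u$. It is a \emph{delay} if $\varphi t\ge t$ for all $t$. Both classes are closed under composition. A retiming acts on a type by changing all its stamps, including those in arguments. It does not change the shape of the tree.

\begin{lemma}\label{lem:retime}
Let $S\subseteq\Q$ be finite.
\begin{enumerate}
\item A map $\varphi$ on $S$ with $\varphi t\lhd\varphi u$ for $t<u$ extends to a retiming that, near each point of $S$, is either finite and continuous or constantly $\infty$. The extension can be taken to be a delay if $\varphi t\ge t$ on $S$, and invertible if $\varphi$ is finite on $S$.
\item If $\psi,\psi'$ are retimings with $\psi\le\psi'$ on $S$, then $\psi'=\varphi\psi$ on $S$ for some delay $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), interpolate the finite values linearly and continue with slope $1$ at both ends. If there are infinite values, switch to $\infty$ strictly between the last finite and the first infinite one. For (2), apply (1) to $\psi t\mapsto\psi't$ for those $t\in S$ with $\psi t<\infty$.
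\end{proof}

\begin{definition}
The relation $\sigma\prec\tau$ (``$\sigma$ is less defined and later'') holds if $\sigma$ is void, or if $|\tau|<|\sigma|$ and one of the following holds:
\begin{itemize}
\item $\sigma=c^u(\bar\sigma)$, $\tau=c^t(\bar\tau)$, and $\sigma_i\prec\tau_i$ for all $i$;
\item $\sigma$ is a $\lambda$-type and each non-void arrow $a'\to b'$ of $\sigma$ is \emph{covered} by an arrow $a\to b$ of $\tau$. This means that $\varphi a\prec a'$ and $b'\prec\varphi b$ for some delay $\varphi$.
\end{itemize}
\end{definition}

This is a recursion on the total number of nodes, and so are the inductions on $\prec$ below.

For $\eps\in\Q$, let $\tau\sh\eps$ arise from $\tau$ by subtracting $\eps$ from the stamps that lie inside an even number of arguments, and adding $\eps$ to the others. Thus an arrow $a\to b$ becomes $a\sh{-\eps}\to b\sh\eps$. We call a property of types \emph{open} if it persists under all sufficiently small, independent changes of their finite stamps. From now on, $\eps$ denotes a sufficiently small positive rational.

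\begin{lemma}\label{lem:order}\leavevmode
\begin{enumerate}
\item If $\sigma\prec\tau$, then $\chi\sigma\prec\chi\tau$ for every retiming $\chi$.
\item The relation $\prec$ is transitive.
\item If $\varphi$ is a delay and $\sigma\prec\varphi\tau$, then $\sigma\prec\tau$.
\item $\tau\sh\delta\prec\tau\sh{\delta'}$ for all rationals $\delta<\delta'$.
\item The property $\sigma\prec\tau$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
All parts are by induction. Void types, root stamps and constructors are immediate, so we treat arrows.

(1) Let $\varphi a\prec a'$ and $b'\prec\varphi b$. Since $\chi\le\chi\varphi$, Lemma~\ref{lem:retime}(2) gives a delay $\varphi'$ with $\varphi'\chi=\chi\varphi$ on the stamps of $a\to b$. By induction $\varphi'\chi a\prec\chi a'$ and $\chi b'\prec\varphi'\chi b$.

(2) Let a non-void $a''\to b''$ be covered by $a'\to b'$ via $\varphi'$. Then $a'\to b'$ is non-void, so it is covered by some $a\to b$ via some $\varphi$. By (1) we have $\varphi'\varphi a\prec\varphi'a'\prec a''$ and $b''\prec\varphi'b'\prec\varphi'\varphi b$. Now use induction.

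(3) Compose the delays. (4) Use the identity as delay.

(5) Choose the delay $\varphi$ as in Lemma~\ref{lem:retime}(1). Then a small change of $a\to b$ causes a small change of the finite stamps of $\varphi a$ and $\varphi b$, and leaves their infinite stamps infinite.
\end{proof}

Write $\tau\sqsubseteq\tau'$ if $\sigma\prec\tau$ implies $\sigma\prec\tau'$ for all $\sigma$. This preorder contains $\prec$, and $\varphi\tau\sqsubseteq\tau$ for every delay $\varphi$.

\subsection{The Denotation of an Expression}
An \emph{environment} $\Gamma$ maps all variables to types. We write $\Gamma\vdash B$ for a heap or a group of bindings $B$ if $\Gamma\vdash e:\Gamma(x)$ for each binding of $x$ to $e$ in $B$. Every expression has every void type. The other typing rules are as follows, where $K$ is a list of arrows.
\begin{gather*}
\frac{\sigma\prec\Gamma(x)}{\Gamma\vdash x:\sigma}\qquad
\frac{\sigma_i\prec\Gamma(x_i)\text{ for all }i}{\Gamma\vdash c\,\bar x:c^t(\bar\sigma)}\qquad
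\frac{\text{all arrows in $K$ are void}}{\Gamma\vdash c\,\bar x:\lambda^tK}\\[1ex]
\frac{\Gamma[x:a]\vdash e:b\text{ for all }a\to b\text{ in }K}{\Gamma\vdash\lambda x.e:\lambda^tK}\qquad
\frac{\Gamma\vdash e:\lambda^t[a\to b]\quad a\prec\Gamma(x)}{\Gamma\vdash e\,x:b}\\[1ex]
\frac{\Gamma\vdash e:\sigma\quad\Gamma\vdash e':\tau\quad|\sigma|<|\tau|}{\Gamma\vdash\seq\ e\ e':\tau}\qquad
\frac{\Gamma\vdash e:c^t(\bar\sigma)\quad\Gamma[\bar y:\bar\sigma]\vdash e_c:\tau\quad t<|\tau|}{\Gamma\vdash\cas{e}{\alts}:\tau}\\[1ex]
\frac{\Gamma\vdash e_i:\tau}{\Gamma\vdash e_1\oplus e_2:\tau}\qquad
\frac{\Gamma[\bar x:\bar\sigma]\vdash\bar x=\bar e\quad\Gamma[\bar x:\bar\sigma]\vdash e:\tau}{\Gamma\vdash\lr{\bar x=\bar e}{e}:\tau}
\end{gather*}

\begin{definition}
The \emph{denotation} of $e$ is $\den e=\{(\Gamma,\tau)\mid\Gamma\vdash e:\tau\}$.
\end{definition}

The rules compute $\den e$ monotonically from the denotations of the immediate subexpressions. Hence
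\begin{equation}\label{eq:comp}
\den s\subseteq\den{s'}\quad\text{implies}\quad\den{C[s]}\subseteq\den{C[s']}.
\end{equation}
Only the types of free variables matter, so we write $\vdash s:\tau$ for closed $s$. Moreover, $\Gamma\vdash e[\bar x/\bar y]:\tau$ iff $\Gamma[\bar y:\Gamma(\bar x)]\vdash e:\tau$.

\begin{lemma}\label{lem:typing}
Let $\Gamma\vdash e:\tau$.
\begin{enumerate}
\item (Monotonicity) If $\Gamma\sqsubseteq\Gamma'$ pointwise, then $\Gamma'\vdash e:\tau$.
\item (Invariance) $\chi\Gamma\vdash e:\chi\tau$ for every retiming $\chi$.
\item (Openness) The judgement is open in $\tau$ and in the types of the free variables of $e$.
\item (Subsumption) If $\sigma\prec\tau$, then $\Gamma\vdash e:\sigma$.
\item If $e$ is a value and also $\Gamma\vdash e:\tau'$, then $\Gamma\vdash e:\rho$ for some $\rho$ with $\tau\prec\rho$ and $\tau'\prec\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
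Parts (1)--(3) are inductions on the derivation. The rules use $\Gamma$ only in conditions $\sigma\prec\Gamma(x)$, and all side conditions on finite stamps are instances of $\prec$ or $<$. So Lemma~\ref{lem:order}(1),(5) apply. In (2), a conclusion that becomes void holds anyway.

Part (4) is by induction on $e$, for non-void $\sigma$. For $\lambda x.e'$, let $a'\to b'$ be covered via $\varphi$ by an arrow with $\Gamma[x:a]\vdash e':b$. By (2) we have $(\varphi\Gamma)[x:\varphi a]\vdash e':\varphi b$. By (1) this gives $\Gamma[x:a']\vdash e':\varphi b$, and by induction $\Gamma[x:a']\vdash e':b'$. For $e'\,x$ with premises $\Gamma\vdash e':\lambda^t[a\to\tau]$ and $a\prec\Gamma(x)$, we have
\[
\lambda^{t+\eps}[a\sh\eps\to\sigma]\prec\lambda^t[a\to\tau]\quad\text{and}\quad a\sh\eps\prec\Gamma(x),
\]
so induction applies. Variables and constructor applications follow from transitivity. The other cases follow by induction, since $|\sigma|>|\tau|$.

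In (5), choose $t\in\Q$ below all stamps involved. For an abstraction take $\rho=(\lambda^tK)\sh\eps$, where $K$ lists the non-void arrows of $\tau$ and $\tau'$. For $c\,\bar x$ take $\rho=c^t(\Gamma(x_1)\sh{-\eps},\dots,\Gamma(x_n)\sh{-\eps})$.
\end{proof}

\begin{lemma}\label{lem:inv}
$\Omega$ has only void types. For non-void $\sigma$:
\begin{enumerate}
\item $\Gamma\vdash\seq\ z\ e:\sigma$ iff $|\Gamma(z)|<|\sigma|$ and $\Gamma\vdash e:\sigma$.
\item $\Gamma\vdash c\,\bar e:\sigma$ iff $\sigma=c^t(\bar\sigma)$ with $\Gamma\vdash e_i:\sigma_i$ for all $i$, or $\sigma$ is a $\lambda$-type all of whose arrows are void.
\item $\Gamma\vdash\sel_{c,i}(y):\sigma$ iff $\Gamma(y)=c^t(\bar\rho)$ with $\sigma\prec\rho_i$.
\item $\is_c(y)$ has a type with root stamp $u<\infty$ under $\Gamma$ iff $\Gamma(y)=c^t(\bar\rho)$ with $t<u$.
\item $\Gamma\vdash y\,e:\sigma$ iff $\Gamma\vdash e:\varphi a$ and $\sigma\prec\varphi b$ for some arrow $a\to b$ of $\Gamma(y)$ and some delay $\varphi$.
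\end{enumerate}
\end{lemma}
\begin{proof}
A type of $\Omega$ that is not void would require some non-void $\rho$ with $\rho\prec\rho$, which is impossible. The implications from left to right follow by inverting the rules and using transitivity and subsumption.

For the converses we use openness. In (1), give $z$ the type $\lambda^u[\,]$ with $|\Gamma(z)|<u<|\sigma|$. In (2), give the binding of $e_i$ the type $\sigma_i\sh\eps$. In (3) and (4), give the scrutinee the type $\Gamma(y)\sh{-\eps}$. In (5), give the binding of $e$ the type $(\varphi a)\sh{2\eps}$, and give $y$ the type $\lambda^u[(\varphi a)\sh\eps\to\sigma]$ with $|\Gamma(y)|<u<|\sigma|$.
\end{proof}

\section{Adequacy}\label{sec:adequacy}
In this section we show that a closed expression may-converges iff it has a non-void type.

\subsection{Convergent Expressions are Typable}
We construct types backwards along an evaluation. Since $\Q$ has no least element, there is always room for an earlier event.

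\begin{proposition}\label{prop:expand}
Let $H:e\Downarrow H':v$, and let $\Delta\vdash H'$ and $\Delta\vdash v:\tau$. Then there is $\Gamma\sqsupseteq\Delta$ with $\Gamma\vdash H$ and $\Gamma\vdash e:\tau$ that agrees with $\Delta$ outside $\dom H'$.
\end{proposition}
\begin{proof}
We use induction on the evaluation. Values and choice are immediate. For \texttt{letrec}, the induction hypothesis gives the premises of the typing rule with $\sigma_i=\Gamma(x_i)$.

Consider a lookup of $x\mapsto e_0$, with premise $H_0:e_0\Downarrow H_0':v$. Under $\Delta$, the value $v$ has the types $\tau$ and $\Delta(x)$. By Lemma~\ref{lem:typing}(5) it has a type $\rho$ with $\tau\prec\rho$ and $\Delta(x)\prec\rho$. Induction gives $\Gamma_0\sqsupseteq\Delta$ with $\Gamma_0\vdash H_0$ and $\Gamma_0\vdash e_0:\rho$. Since $x\notin\dom H_0'$, we have $\Gamma_0(x)=\Delta(x)$. Hence $\Gamma=\Gamma_0[x:\rho]$ satisfies $\Gamma\sqsupseteq\Gamma_0$, and it is as required by monotonicity.

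The remaining rules have two premises. Induction for the second premise gives $\Gamma_1\sqsupseteq\Delta$ that types the intermediate heap $H_1$ and gives the continuation the type $\tau$. We now type the intermediate value under $\Gamma_1$, with a sufficiently early finite stamp $t$.
\begin{itemize}
\item For an application, $\Gamma_1\vdash e'[x/y]:\tau$. Put $a=\Gamma_1(x)\sh{-\eps}$. By openness $\Gamma_1[y:a]\vdash e':\tau$, so $\Gamma_1\vdash\lambda y.e':\lambda^t[a\to\tau]$. Also $a\prec\Gamma_1(x)$.
\item For \texttt{case}, put $\sigma_i=\Gamma_1(x_i)\sh{-\eps}$. Then $\Gamma_1[\bar y:\bar\sigma]\vdash e_c:\tau$ and $\Gamma_1\vdash c\,\bar x:c^t(\bar\sigma)$.
\item For \texttt{seq}, the value has the type $\lambda^t[\,]$.
\end{itemize}
Induction for the first premise gives $\Gamma\sqsupseteq\Gamma_1$ that types $H$ and gives the first subexpression this type. By monotonicity the typing rule applies under $\Gamma$. The last claim holds because $\dom H_1\subseteq\dom H'$.
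\end{proof}

\subsection{Resolving the Choices}
For the converse we first remove heaps and nondeterminism. An \emph{oracle} is a partial map $o$ from $\mathbb N^*$ to $\{1,2\}$. Ordered by inclusion, oracles form a pointed cpo $\mathcal O$. We write $o/i$ for the subtree $w\mapsto o(iw)$. Assembling an oracle from finitely many subtrees and a fixed root value is a continuous operation.

\emph{Names} and \emph{named expressions} are defined by mutual induction. A named expression is an expression whose free variables are names. If $L=(\lr{x_1=e_1,\dots,x_n=e_n}{e})$ is a named expression and $o$ is an oracle, then each triple $\alpha_i=(L,o,i)$ is a name, with
\[
\body(\alpha_i)=(e_i[\bar\alpha/\bar x],\,o/i).
\]
\emph{Resolved evaluation} $(e,o)\Rightarrow v$ is the call-by-name relation defined inductively by $(v,o)\Rightarrow v$ and
\[
\begin{array}{lcl}
(\alpha,o)\Rightarrow v&\text{if}&\body(\alpha)\Rightarrow v,\\
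(e\,\alpha,o)\Rightarrow v&\text{if}&(e,o/1)\Rightarrow\lambda y.e'\text{ and }(e'[\alpha/y],o/2)\Rightarrow v,\\
(\seq\ e\ e',o)\Rightarrow v&\text{if}&(e,o/1)\Rightarrow v'\text{ and }(e',o/2)\Rightarrow v,\\
(\cas{e}{\alts},o)\Rightarrow v&\text{if}&(e,o/1)\Rightarrow c\,\bar\alpha\text{ and }(e_c[\bar\alpha/\bar y],o/2)\Rightarrow v,\\
(e_1\oplus e_2,o)\Rightarrow v&\text{if}&o\text{ has root value }i\text{ and }(e_i,o/1)\Rightarrow v,\\
(L,o)\Rightarrow v&\text{if}&(e[\bar\alpha/\bar x],o/0)\Rightarrow v,\text{ with $L$ and $\bar\alpha$ as above.}
\end{array}
\]
Each pair $(e,o)$ has at most one derivation. In particular, repeated evaluations of a name make the same choices.

\begin{lemma}\label{lem:resolve}
If $s$ is closed and $(s,o)\Rightarrow w$ for some $o$ and $w$, then $s\con$.
\end{lemma}
\begin{proof}
Let $\pi$ be a finite map to names whose domain contains $\dom H$ and the free variables of $H$ and $e$. Say that $H$ \emph{agrees} with $\pi$ if, for each binding $x\mapsto e_x$ in $H$, either $\body(\pi x)=(\pi e_x,o')$ for some $o'$, or $e_x$ is a value and $\body(\pi x)\Rightarrow\pi e_x$. We prove the following by induction on $n$.

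\begin{quote}
Let $H$ agree with $\pi$, and let $(\pi e,o)\Rightarrow w$ have a derivation of height $n$. Suppose that $\body(\pi z)$ has a derivation of height at least $n$ for each $z\in\dom\pi\setminus\dom H$. Then $H:e\Downarrow H':v$, where $H'$ agrees with an extension $\pi'$ of $\pi$, $\pi'v=w$, and $\dom\pi'\setminus\dom H'=\dom\pi\setminus\dom H$.
\end{quote}

If $e=x$, then $\body(\pi x)$ has a derivation of height $n-1$. Derivations are unique, so $x\in\dom H$. If the binding of $x$ is of the second kind, we return its value, which is correct by uniqueness. Otherwise we remove the binding and apply the induction hypothesis to $e_x$ with height $n-1$. The updated binding is then of the second kind.

For \texttt{letrec}, extend $\pi$ by mapping the fresh variables to the names $\bar\alpha$. The new bindings are of the first kind. In all other cases, apply the induction hypothesis to the premises from left to right and use the corresponding rule for $\Downarrow$. The lemma is the case of empty $H$ and $\pi$.
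\end{proof}

\subsection{Typable Expressions Converge}
It remains to extract an oracle from a typing. The choices needed in a function call depend on the argument, so we work with \emph{evidence} that computes oracles. For each type define a pointed cpo, using continuous function spaces:
\[
E(c^t(\bar\sigma))=\prod_iE(\sigma_i),\qquad E(\lambda^t[a_j\to b_j]_j)=\prod_j\,[E(a_j)\to\mathcal O\times E(b_j)].
\]
It depends only on the shape of the type, so retimings do not change it.

An \emph{outcome} $\omega$ is a named value or the symbol $\uparrow$. Let $[e]_o$ be the result of $(e,o)$, or $\uparrow$ if there is none, and let $[\alpha]$ be the outcome of $\body(\alpha)$. Put $\omega\cdot(\beta,o)=[e[\beta/y]]_o$ if $\omega=\lambda y.e$, and $\omega\cdot(\beta,o)={\uparrow}$ otherwise. Thus $[e\,\beta]_o=[e]_{o/1}\cdot(\beta,o/2)$.

\begin{definition}
Let $t\in\Q$ and $\xi\in E(\tau)$. The relation $(\omega,\xi)\Vdash_t\tau$ always holds if $t<|\tau|$. If $t\ge|\tau|$, it holds iff $\omega$ is a value and:
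\begin{itemize}
\item for $\tau=c^u(\bar\sigma)$, we have $\omega=c\,\bar\alpha$ and $([\alpha_i],\xi_i)\Vdash_t\sigma_i$ for all $i$;
\item for $\tau=\lambda^u[a_j\to b_j]_j$ and all $j$, $t'\le t$, $\beta$ and $\eta$: if $([\beta],\eta)\Vdash_{t'}a_j$ and $\xi_j(\eta)=(o,\zeta)$, then $(\omega\cdot(\beta,o),\zeta)\Vdash_{t'}b_j$.
\end{itemize}
We write $\Vdash_{<t}$ if $\Vdash_{t'}$ holds for all $t'<t$.
\end{definition}

\begin{lemma}\label{lem:segments}\leavevmode
\begin{enumerate}
\item $\Vdash_t$ implies $\Vdash_{t'}$ for $t'\le t$.
\item Let the finite set $S\subseteq\Q$ contain the finite stamps of $\tau$. Then the relation $\Vdash_t\chi\tau$ depends on $t$ and on the retiming $\chi$ only through $I=\{u\in S\mid\chi u\le t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on $\tau$. For (2), note that $t<|\chi\tau|$ iff $|\tau|\notin I$. Moreover, as $t'$ ranges over the rationals $\le t$, the set $\{u\in S\mid\chi u\le t'\}$ ranges over all initial segments of $I$, because $\chi$ is strictly increasing where it is finite.
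\end{proof}

\begin{lemma}\label{lem:coerce}
If $\sigma\prec\tau$, there is a continuous $\kappa:E(\tau)\to E(\sigma)$ such that $(\omega,\xi)\Vdash_{<t}\tau$ implies $(\omega,\kappa\xi)\Vdash_t\sigma$ for all $\omega,\xi,t$.
\end{lemma}
\begin{proof}
We first prove the statement with $\Vdash_t\tau$ as hypothesis, by induction on $\prec$. For void types and void arrows any evidence will do, and constructors are treated componentwise. So let $t\ge|\sigma|>|\tau|$, and let $a'\to b'$ be covered via $\varphi$ by the arrow $a_j\to b_j$ of $\tau$. Induction gives $\kappa_1$ for $\varphi a_j\prec a'$ and $\kappa_2$ for $b'\prec\varphi b_j$. The evidence for $a'\to b'$ is
\[
\eta\mapsto(o,\kappa_2\zeta),\qquad\text{where }(o,\zeta)=\xi_j(\kappa_1\eta).
\]
Let $t'\le t$ and $([\beta],\eta)\Vdash_{t'}a'$. Then $([\beta],\kappa_1\eta)\Vdash_{t'}\varphi a_j$. Let $t''$ be the largest stamp $u$ of $a_j\to b_j$ with $\varphi u\le t'$. If there is none, let $t''$ be smaller than $t'$ and all these stamps. Since $\varphi$ is a delay, $t''\le t'\le t$.

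By Lemma~\ref{lem:segments}(2), $\Vdash_{t'}$ at $\varphi a_j$ and $\varphi b_j$ is the same as $\Vdash_{t''}$ at $a_j$ and $b_j$. So the hypothesis on $(\omega,\xi)$, used at time $t''$, gives $(\omega\cdot(\beta,o),\zeta)\Vdash_{t'}\varphi b_j$. Applying $\kappa_2$ completes the induction.

For the statement of the lemma, let $\tau'$ be $\tau$ with all stamps increased by $\eps$. By openness $\sigma\prec\tau'$. By Lemma~\ref{lem:segments}(2), $\Vdash_t\tau'$ is the same as $\Vdash_{t-\eps}\tau$.
\end{proof}

\begin{proposition}\label{prop:fund}
Let $\Gamma\vdash e:\tau$, and let the finite set $X$ contain the free variables of $e$. There is a continuous map $F:\prod_{x\in X}E(\Gamma(x))\to\mathcal O\times E(\tau)$ with the following property for all $t\in\Q$, all maps $\pi$ from $X$ to names, and all $\gamma$:
\begin{center}
if $([\pi x],\gamma_x)\Vdash_{<t}\Gamma(x)$ for all $x\in X$, and $F(\gamma)=(o,\xi)$, then $([\pi e]_o,\xi)\Vdash_t\tau$.
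\end{center}
\end{proposition}
\begin{proof}
We use induction on the derivation. The maps for the premises are called $F_i$, and $\kappa$ denotes maps from Lemma~\ref{lem:coerce}. We may assume $t\ge|\tau|$ when checking the property. The hypothesis for $t$ implies the hypothesis for all smaller times. Unspecified oracles and evidence are the least elements. This settles void types and the rule that gives a constructor application a $\lambda$-type.

\emph{Variables and constructors.} Use the evidence $\kappa\gamma_x$ and $(\kappa_i\gamma_{x_i})_i$, respectively.

\emph{Abstraction.} Use $\xi_j(\eta)=F_j(\gamma,\eta)$. If $t'\le t$ and $([\beta],\eta)\Vdash_{t'}a_j$, then the hypothesis holds at $t'$ for the extended environment. Induction gives the required conclusion at $t'$.

\emph{Application $e'\,x$.} Let $F_1(\gamma)=(o_1,\xi')$ and $\xi'(\kappa\gamma_x)=(o_2,\xi)$. Return $\xi$ and the oracle with $o/1=o_1$ and $o/2=o_2$. The type of $e'$ has a root stamp below $|\tau|\le t$, and $([\pi x],\kappa\gamma_x)\Vdash_t a$. So the clause for arrows applies with $t'=t$.

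\emph{Case.} Let $F_1(\gamma)=(o_1,\bar\xi)$ and $F_2(\gamma,\bar\xi)=(o_2,\xi)$, and combine the oracles as before. The type $c^u(\bar\sigma)$ of the scrutinee has $u<t$. So its outcome is some $c\,\bar\alpha$ with $([\alpha_i],\xi_i)\Vdash_t\sigma_i$, and induction applies to the alternative. The case of $\seq$ is the same without components.

\emph{Choice.} Put the index of the typed alternative at the root, and use its oracle as $o/1$.

\emph{Letrec.} Let $F_1,\dots,F_n$ belong to the bindings and $F_0$ to the body. Let $\bar\xi$ be the least tuple such that $\xi_i$ is the second component of $F_i(\gamma,\bar\xi)$ for all $i\ge1$. It depends continuously on $\gamma$. Write $F_i(\gamma,\bar\xi)=(o_i,\xi_i)$ for $0\le i\le n$. Return $\xi_0$ and the oracle with $o/i=o_i$. Let $\bar\alpha$ be the names determined by $\pi e$ and $o$. We claim that
\[
([\alpha_i],\xi_i)\Vdash_{t'}\sigma_i\qquad\text{for all $i\ge1$ and all $t'\le t$.}
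\]
The claim holds for $t'$ below all stamps of $\bar\sigma$. By Lemma~\ref{lem:segments}(2), its truth at $t'$ depends only on which of these finitely many stamps are $\le t'$. So if it fails, it fails at a least time $t_0\le t$. Then the hypothesis of the proposition holds at $t_0$ for $\pi[\bar x\mapsto\bar\alpha]$ and $(\gamma,\bar\xi)$. Induction for the $i$-th binding, together with the definition of $\body(\alpha_i)$, gives $([\alpha_i],\xi_i)\Vdash_{t_0}\sigma_i$ for every $i$. This contradiction proves the claim. Induction for the body at time $t$ finishes the proof.
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
A closed expression may-converges iff it has a non-void type.
\end{theorem}
\begin{proof}
If $\emptyset:s\Downarrow H:v$, apply Proposition~\ref{prop:expand} with $\tau=\lambda^0[\,]$ and an environment of void types. Conversely, let $\vdash s:\tau$ with $|\tau|<\infty$. Proposition~\ref{prop:fund} with $X=\emptyset$ and $t=|\tau|$ gives an oracle $o$ such that $[s]_o$ is a value. Lemma~\ref{lem:resolve} yields $s\con$.
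\end{proof}

\section{Definability of Timed Types}\label{sec:def}
Fix a finite non-empty set $S\subseteq\Q$ that contains the finite stamps of the types considered. Let $\mathbf k=(k_t)_{t\in S}$ be a vector of variables. We define three things by recursion on $\tau$:
\begin{itemize}
\item an expression $\gen(\tau,\mathbf k)$, which releases a node with stamp $t$ after forcing $k_t$;
\item a group of bindings $\probe(\tau,y,\mathbf k)$, which takes $y$ apart according to $\tau$, and comes with a list of \emph{checks} $(q,t)$ saying that the variable $q$ is due at time $t$;
\item a group of bindings $\test(\tau,y,\mathbf k,\mathbf k')$, which defines local clocks $\mathbf k'$ that wait both for $\mathbf k$ and for the checks.
\end{itemize}
All bound variables are fresh.

\begin{definition}
If $\tau$ is void, the generator is $\Omega$, and the probe has no bindings and no checks. If $\tau=c^t(\bar\sigma)$ with $t<\infty$, then
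\begin{align*}
\gen(\tau,\mathbf k)&=\seq\ k_t\ (c\ \gen(\sigma_1,\mathbf k)\cdots\gen(\sigma_n,\mathbf k)),\\
\probe(\tau,y,\mathbf k)&=\{q=\is_c(y)\}\cup\textstyle\bigcup_i\big(\{y_i=\sel_{c,i}(y)\}\cup\probe(\sigma_i,y_i,\mathbf k)\big).
\end{align*}
The checks are $(q,t)$ and those of the inner probes. If $\tau=\lambda^t[a_j\to b_j]_j$ with $t<\infty$, then
\begin{align*}
\gen(\tau,\mathbf k)&=\seq\ k_t\ \big(\lambda x.\ \textstyle\bigoplus_j\ \lr{\test(a_j,x,\mathbf k,\mathbf k')}{\gen(b_j,\mathbf k')}\big),\\
\probe(\tau,y,\mathbf k)&=\textstyle\bigcup_j\big(\{y_j=y\ \gen(a_j,\mathbf k)\}\cup\probe(b_j,y_j,\mathbf k)\big).
\end{align*}
The checks are $(y,t)$ and those of the inner probes. In all cases, $\test(\tau,y,\mathbf k,\mathbf k')$ consists of $\probe(\tau,y,\mathbf k')$ and the bindings
\[
k'_t=\seq^*(k_t,\ k'_{t^-},\ \bar q_t)\qquad(t\in S).
\]
Here $\bar q_t$ lists the variables of the checks due at $t$, and $t^-$ is the predecessor of $t$ in $S$. The entry $k'_{t^-}$ is omitted for the least $t$.
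\end{definition}

The bindings of a test are cyclic: the local clocks wait for the probe, and the arguments supplied by the probe wait for the local clocks. Every call of a generated function has its own local clocks, which can only lag behind the outer ones. This is how the delays in the definition of $\prec$ are realized.

An environment is a \emph{variant} of $\Gamma$ for a group of bindings $B$ if it types $B$ and agrees with $\Gamma$ on all variables not bound by $B$.

\begin{proposition}\label{prop:def}
Let $\psi$ be a retiming, and let $|\Gamma(k_t)|=\psi t$ for all $t\in S$.
\begin{itemize}
\item[\textup{(G)}] $\Gamma\vdash\gen(\tau,\mathbf k):\sigma$ iff $\sigma\prec\psi\tau$.
\item[\textup{(P)}] $\psi\tau\prec\Gamma(y)$ iff there is a variant $\Gamma'$ for $\probe(\tau,y,\mathbf k)$ with $|\Gamma'(q)|\lhd\psi t$ for every check $(q,t)$.
\item[\textup{(T)}] Let $\psi'$ be a map from $S$ to times. There is a variant $\Gamma'$ for $\test(\tau,y,\mathbf k,\mathbf k')$ with $|\Gamma'(k'_t)|=\psi't$ for all $t\in S$ iff $\psi'$ extends to a retiming, $\psi t\lhd\psi't$ for all $t\in S$, and $\psi'\tau\prec\Gamma(y)$.
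\end{itemize}
\end{proposition}
\begin{proof}
We use simultaneous induction on $\tau$, for all $\psi$ and $\Gamma$.

\emph{(T) follows from (P) for the same type.} By Lemma~\ref{lem:inv}(1), the binding of $k'_t$ has a type with root stamp $\psi't$ iff all the variables it forces have root stamps $\lhd\ \psi't$. For $k_t$ this says $\psi t\lhd\psi't$. For the variables $k'_{t^-}$ it says that $\psi'$ extends to a retiming. For the checks it is the condition in (P), with $\mathbf k'$ and $\psi'$ in place of $\mathbf k$ and $\psi$.

\emph{Proof of (G).} If $\sigma$ is void, both sides hold. Let $\sigma$ be non-void. If $\tau$ is void, neither side holds. Otherwise both sides require $\psi|\tau|<|\sigma|$, the left one by Lemma~\ref{lem:inv}(1). For a constructor type, the rest follows from Lemma~\ref{lem:inv}(2) and induction.

For $\tau=\lambda^t[a_j\to b_j]_j$, both sides require $\sigma$ to be a $\lambda$-type. Let $a'\to b'$ be a non-void arrow of $\sigma$. By (T) for $a_j$ and (G) for $b_j$, the $j$-th alternative has the type $b'$ under $\Gamma[x:a']$ iff there is a retiming $\psi'$ with
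\[
\psi u\lhd\psi'u\ \text{ for all }u\in S,\qquad\psi'a_j\prec a',\qquad b'\prec\psi'b_j.
\]
This holds iff $\psi a_j\to\psi b_j$ covers $a'\to b'$. Indeed, given $\psi'$, Lemma~\ref{lem:retime}(2) provides the delay. Given a delay $\varphi$, the retiming $\psi'u=\varphi\psi u+\eps$ is suitable by openness.

\emph{Proof of (P).} If $\psi\tau$ is void, the left side holds. So does the right side: every check $(q,u)$ has $\psi u=\infty$, and we give all bound variables void types. Now let $t=|\tau|$ and $\psi t<\infty$.

Let $\tau=c^t(\bar\sigma)$. By Lemma~\ref{lem:inv}(4), the binding of $q$ can be typed so as to meet its check iff $\Gamma(y)=c^u(\bar\rho)$ with $u<\psi t$. Assume this. By induction, the $i$-th inner probe can be typed so as to meet its checks iff $\psi\sigma_i\prec\Gamma'(y_i)$. By Lemma~\ref{lem:inv}(3), the binding of $y_i$ is typed iff $\Gamma'(y_i)\prec\rho_i$. A type $\Gamma'(y_i)$ with both properties exists iff $\psi\sigma_i\prec\rho_i$: use transitivity in one direction, and $(\psi\sigma_i)\sh\eps$ in the other. The inner probes bind disjoint sets of variables, so their variants can be combined. Together these conditions say $\psi\tau\prec\Gamma(y)$.

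Let $\tau=\lambda^t[a_j\to b_j]_j$. The check $(y,t)$ says $|\Gamma(y)|<\psi t$. By induction, the $j$-th inner probe can be typed so as to meet its checks iff $\psi b_j\prec\Gamma'(y_j)$. If $\psi b_j$ is void, we may take $\Gamma'(y_j)$ void, and no condition arises. Otherwise $\Gamma'(y_j)$ must be non-void. By Lemma~\ref{lem:inv}(5) and (G) for $a_j$, the binding of $y_j$ is then typed iff
\[
\varphi a\prec\psi a_j\quad\text{and}\quad\Gamma'(y_j)\prec\varphi b
\]
for some arrow $a\to b$ of $\Gamma(y)$ and some delay $\varphi$. As before, a suitable $\Gamma'(y_j)$ exists iff $\psi a_j\to\psi b_j$ is covered by an arrow of $\Gamma(y)$. Together these conditions again say $\psi\tau\prec\Gamma(y)$.
\end{proof}

Let $\tau$ be non-void, and take the variables of $\probe(\tau,h_0,\mathbf k)$ to be handles and clocks. The sequence $w_\tau$ first makes the bindings of this probe, from the root downwards. Then, for each $t\in S$ in increasing order, it forces $\bar q_t$ and lets $k_t$ tick. All its arguments are generators, and these are clocked arguments.

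\begin{corollary}\label{cor:test}
For closed $s$ and non-void $\tau$, we have $\vdash s:\tau$ iff $s$ passes $w_\tau$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:Cw} and Theorem~\ref{thm:adequacy}, $s$ passes $w_\tau$ iff the following expression has a non-void type:
\[
\lr{h_0=s,\ \probe(\tau,h_0,\mathbf k),\ \{k_t=\seq^*(k_{t^-},\bar q_t)\}_{t\in S}}{k_{\max S}}.
\]
If $\vdash s:\tau$, give $h_0$ the type $\tau\sh\eps$ and $k_t$ the type $\True^t$. Then (P), with the identity as retiming, provides the remaining types.

Conversely, let $\Gamma$ type the bindings, with $\Gamma(k_{\max S})$ non-void. By Lemma~\ref{lem:inv}(1), the map $\psi t=|\Gamma(k_t)|$ is finite and strictly increasing on $S$, and all checks are met. Extend $\psi$ to an invertible retiming. By (P) we have $\psi\tau\prec\Gamma(h_0)$, so $\vdash s:\psi\tau$ by subsumption. Invariance under $\psi^{-1}$ gives $\vdash s:\tau$.
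\end{proof}

\section{On Similarity in $\LN$}\label{sec:main}

\begin{maintheorem}\label{thm:main}
Let the free variables of $s$ and $s'$ be among $\bar x=x_1,\dots,x_n$. The following are equivalent:
\begin{enumerate}
\item $s\le s'$;
\item $\den s\subseteq\den{s'}$;
\item $\lambda\bar x.s\leb\lambda\bar x.s'$.
\end{enumerate}
In particular, clocked similarity and contextual approximation coincide on closed expressions, and $s\sim s'$ iff $\den s=\den{s'}$.
\end{maintheorem}
\begin{proof}
(2)$\Rightarrow$(1) follows from \eqref{eq:comp} and Theorem~\ref{thm:adequacy}.

(1)$\Rightarrow$(3). If $\lambda\bar x.s$ passes $w$, use the context $C_w[\lambda\bar x.[\cdot]]$ and Lemma~\ref{lem:Cw} to see that $\lambda\bar x.s'$ passes $w$. Now apply Lemma~\ref{lem:traces}.

(3)$\Rightarrow$(2). Let $\Gamma\vdash s:\tau$ with $\tau$ non-void. Choose $t_1<\dots<t_n<|\tau|$ and put
\[
\rho=\lambda^{t_1}[\Gamma(x_1)\to\cdots\lambda^{t_n}[\Gamma(x_n)\to\tau]\cdots].
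\]
Then $\vdash\lambda\bar x.s:\rho$. By Corollary~\ref{cor:test} and Lemma~\ref{lem:traces}, also $\vdash\lambda\bar x.s':\rho$. Inverting the rule for abstractions gives $\Gamma\vdash s':\tau$.
\end{proof}

The proof shows that the sequences $w_\tau$ already suffice as tests. It also restores extensionality, which fails for closed arguments \cite{SSM11}.

\begin{corollary}
Closed abstractions satisfy $\lambda x.s\le\lambda x.s'$ iff $(\lambda x.s)\,r\le(\lambda x.s')\,r$ for all clocked arguments $r$.
\end{corollary}
\begin{proof}
One direction holds because $\le$ is a precongruence. For the other, let $\Gamma(k_t)=\True^t$, and let $b$ be non-void. By (G), $\Gamma\vdash(\lambda x.s)\ \gen(a,\mathbf k):b$ iff $\Gamma[x:a']\vdash s:b$ for some $a'\prec a$. By openness and monotonicity, this holds iff $\Gamma[x:a]\vdash s:b$. The same is true for $s'$. So the hypothesis and Theorem~\ref{thm:main} give $\den s\subseteq\den{s'}$.
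\end{proof}

\begin{example}
Consider the functions from the introduction and the type $\lambda^0[\True^2\to\Bx^1(\True^3)]$. By Lemma~\ref{lem:inv}, the third alternative gives $f_2$ this type. The function $f_1$ does not have it: its first alternative contains the wrong Boolean, and its second would require $2<1$.
\end{example}

\begin{example}
For all expressions $e,e'$ we have
\[
\Pair\ (\seq\ x\ e)\ (\seq\ y\ e')\ \sim\
\begin{array}[t]{l}
\Pair\ (\seq\ x\ e)\ (\seq\ x\ (\seq\ y\ e'))\\
\oplus\ \Pair\ (\seq\ y\ (\seq\ x\ e))\ (\seq\ y\ e').
\end{array}
\]
Thus no context, cyclic or not, distinguishes two independent components from a guess of the order in which they become available. By Lemma~\ref{lem:inv}, the left side has the type $\Pair^t(\sigma,\sigma')$ iff $e$ has type $\sigma$, $e'$ has type $\sigma'$, $|\Gamma(x)|\lhd|\sigma|$ and $|\Gamma(y)|\lhd|\sigma'|$. Each alternative on the right adds one condition. The first adds $|\Gamma(x)|\lhd|\sigma'|$, which is automatic if $|\sigma|\le|\sigma'|$. The second adds $|\Gamma(y)|\lhd|\sigma|$, which is automatic if $|\sigma'|\le|\sigma|$. Both sides have the same $\lambda$-types, so the denotations are equal.
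\end{example}

\begin{example}
Lemma~\ref{lem:inv}(2) gives $\Bx\,(\True\oplus\False)\sim\Bx\ \True\oplus\Bx\ \False$. After $\mathsf{force}\ h_0$, the right side has made its choice and the left side has not. So no simulation between single heaps proves this law, and completeness needs the sets of heaps in the definition of $\leb$.
\end{example}

\section{Undecidability over Finite Data}\label{sec:undec}
Timed types can contain arbitrarily many stamps. We show that the resulting infinite structure is observable even when all data types are finite. Let $\Sigma$ be a data type with six constants, identified with $\{0,1\}\times\mathbb Z_3$, and put
\[
P=\mathit{Bool}\times\mathit{Bool},\qquad A=(\Sigma\to P)\to\mathit{Bool}\to P.
\]
We write $\fst$ and $\snd$ for the two selectors of $\Pair$.

\begin{theorem}\label{thm:undec}
Contextual approximation and contextual equivalence are undecidable for closed simply typed expressions of type $A$. The same holds if only simply typed contexts are admitted.
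\end{theorem}
\begin{proof}
Call a non-empty word over $\Sigma$ \emph{coloured} if its $j$-th letter has second component $j\bmod3$ for every $j$. Colouring a context-free language over $\{0,1\}$ is an effective finite-state transduction. So inclusion and equality are undecidable for context-free languages of coloured words \cite{BPS61}. For a grammar $G$ of such a language, in Chomsky normal form, we construct $p_G$ of type $A$ such that $p_G\le p_{G'}$ iff $L(G)\subseteq L(G')$.

\emph{Construction.} For a letter $d$, let $\mathit{step}_d(e)$ be
\[
\begin{array}{l}
\cas{e}{\Pair\ v\ g\to{}}\mathtt{letrec}\ z=f\,d,\ v'=\seq\ (\snd\ z)\ v\\
\qquad\mathtt{in}\ \Pair\ v'\ \big(\lambda u.\ \lr{u'=\seq\ (\fst\ z)\ u}{(\Pair\ u'\ v'\oplus g\,u')}\big).
\end{array}
\]
Put $e_0=\Pair\ \True\ (\lambda u.\Omega)$. For $w=d_1\cdots d_n$, put $e_w=\mathit{step}_{d_1}(\cdots\mathit{step}_{d_n}(e_0))$. Evaluating $\snd\ e_w$ allocates unevaluated cells $z_j=f\,d_j$ and returns a function. Every call of this function on $\True$ chooses a position $j$ and returns a pair. Its first component forces the first components of $z_1,\dots,z_j$, and its second component forces the second components of $z_j,\dots,z_n$. The cells $z_j$ are shared among all calls.

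For each nonterminal $X$, bind $X$ to $\lambda x.\bigoplus\cdots$, with an alternative $\mathit{step}_d(x)$ for each production $X\to d$ and an alternative $Y\,(Z\,x)$ for each production $X\to YZ$. With these bindings $D$ and the start symbol $X_0$, let
\[
p_G=\lambda f.\ \lr{D}{\snd\ (X_0\,e_0)}.
\]
This expression is simply typed. Each $\mathit{step}_d$ forces its argument, does not force $f$, and returns cells that do not mention $D$. Hence an evaluation of the body of $p_G$ unfolds one complete derivation tree of $G$, with some yield $w$. Up to renaming and unreachable cells, it produces the same value and heap as $\snd\ e_w$. Conversely, every $w\in L(G)$ arises in this way, by induction on its derivation tree.

\emph{If $L(G)\subseteq L(G')$, then $p_G\le p_{G'}$.} Take an evaluation of $C[p_G]$, and replace every evaluation of the body of $p_G$ by an evaluation of the body of $p_{G'}$ that chooses the same word. This gives an evaluation of $C[p_{G'}]$.

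\emph{The converse.} Let $w=d_1\cdots d_m\in L(G)$. With clocks $k_1,\dots,k_{2m}$, define the argument
\[
r=\lambda y.\ \bigoplus_{i=1}^m\ \cas{y}{(d_i\to\Pair\ k_i\ k_{2m+1-i})\ldots},
\]
where the omitted alternatives are $\Omega$. Consider the following sequence of actions.
\begin{itemize}
\item Bind $h:=h_0\,r$. For $1\le i\le m$, bind $h_i:=h\ \True$, $h_i':=\fst\ h_i$ and $h_i'':=\snd\ h_i$.
\item For $i=1,\dots,m$, let $k_i$ tick and force $h_i'$.
\item For $i=m,\dots,1$, let $k_{2m+1-i}$ tick and force $h_i''$.
\end{itemize}
Its context from Lemma~\ref{lem:Cw} is simply typed. The expression $p_G$ passes the sequence: it chooses the word $w$, the $j$-th alternative of $r$ in $z_j$, and the position $i$ in $h_i$.

Suppose that $p_{G'}$ passes it. The evaluation of $h$ chooses a word $w'=d_1'\cdots d_n'\in L(G')$, and that of $h_i$ chooses a position $j(i)$. Every $z_j$ is evaluated, and it chooses an alternative $\nu(j)$ of $r$ with $d_j'=d_{\nu(j)}$. When $h_i'$ is forced, only $k_1,\dots,k_i$ have ticked. When $h_i''$ is forced, only $k_1,\dots,k_{2m+1-i}$ have ticked. Hence
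\[
\nu(j)\le i\ \text{ for }j\le j(i),\qquad\nu(j)\ge i\ \text{ for }j\ge j(i).
\]
So $\nu(j(i))=i$ and $j(1)<\dots<j(m)$. Both words are coloured, so $\nu(j)\equiv j\pmod3$.

All positions up to $j(1)$ have $\nu=1$, which forces $j(1)=1$. From $j(i)$ to $j(i+1)$, the map $\nu$ takes only the values $i$ and $i+1$. This interval therefore contains at most two positions, so $j(i+1)=j(i)+1$. All positions from $j(m)=m$ on have $\nu=m$, which forces $n=m$. Thus $\nu$ is the identity and $w=w'\in L(G')$.
\end{proof}

\begin{corollary}
No compositional semantics that is adequate for may-convergence interprets the closed expressions of type $A$ in a finite set.
\end{corollary}
\begin{proof}
In such a semantics, expressions with equal denotations are contextually equivalent. But the expressions $p_G$ for distinct one-word languages are pairwise inequivalent.
\end{proof}

In particular, no semantics built from finite base domains by products, lifting, function spaces and powerdomains is adequate for the nondeterministic calculus with \texttt{letrec}.

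\section{Conclusion}\label{sec:concl}
Applicative testing extends to the call-by-need calculus with \texttt{letrec} and nondeterministic choice, provided that arguments may wait for clocks. For may-convergence, the resulting similarity coincides with contextual approximation and with inclusion in a compositional semantics of timed types. The timing information gives a finite second-order type an undecidable equivalence. Characterizations of must- and should-convergence for this calculus remain open. Finite timed types record only successful computations, so these observations will need a description of divergence as well.

\end{document}
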